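\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{defn}[thm]{{\sc Definition}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Muk}{\widetilde{\Lambda}}
\newcommand{\alg}{H_{\mathrm{alg}}}

\title[Lattices of symplectic varieties]{The quadratic forms in the Fujiki relation of singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to scale, every lattice of signature $(3,k)$ with $k\le 9$, and every rational quadratic form of signature $(3,k)$ with $k\le 18$, is the Beauville--Bogomolov form of a projective irreducible symplectic variety. The variety can be chosen smooth in any prescribed codimension. It follows that a symplectic variety can have arbitrarily many Galois conjugates of different homotopy types.
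\end{abstract}

\maketitle

\section{Introduction}

The varieties considered in this paper are the following.

\begin{defn}
A normal projective variety $Z$ is symplectic if $Z_{\rm reg}$ carries a nondegenerate holomorphic $2$-form which extends to a resolution. It is irreducible symplectic if, on every connected finite cover of $Z$ which is \'etale in codimension one, the algebra of reflexive forms is generated by the pull-back of this form.
\end{defn}

For an irreducible symplectic manifold of dimension $2n$, Beauville \cite{Be} and Fujiki \cite{Fu} found a quadratic form $q$ on $H^2$, of signature $(3,b_2-3)$, such that $\alpha^{2n}$ is a constant multiple of $q(\alpha)^n$. Namikawa \cite{Na} defined such a form $q_Z$ for singular $Z$. Matsushita \cite{Ma} proved the Fujiki relation and computed the signature when $Z$ is $\QQ$-factorial and has a small singular locus. These two hypotheses were later removed, see \cite{Sw,BL2}.

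We ask which quadratic forms arise in this way. The lattices of the known smooth examples are very special: they are even and contain three orthogonal hyperbolic planes. For singular varieties we show that in rank at most twelve the signature is the only restriction. We call two quadratic forms \emph{similar} if one is isometric to a positive rational multiple of the other.

\begin{thm}\label{main}
Let $\Lambda$ be a lattice of signature $(3,k)$ with $0\le k\le 9$, and let $c\ge 4$ be an integer. For infinitely many $n$ there is a $2n$-dimensional projective irreducible symplectic variety $Z$ such that
\begin{enumerate}
\item the singular locus of $Z$ has codimension greater than $c$,
\item $Z_{\rm reg}$ is simply connected,
\item $(H^2(Z,\ZZ),q_Z)$ is similar to $\Lambda$.
\end{enumerate}
\end{thm}

The varieties $Z$ are small contractions of manifolds of $K3^{[n]}$-type. For contractions of such manifolds we can say exactly which lattices occur. Write $\Muk=U^{4}\oplus E_8(-1)^{2}$ for the even unimodular lattice of signature $(4,20)$.

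\begin{thm}\label{main2}
Let $\Lambda$ be an even lattice of signature $(3,k)$ with $k\le 19$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ has a primitive embedding in $\Muk$.
\item[(b)] There is a birational morphism $\pi:M\to Z$ from a projective manifold of $K3^{[n]}$-type, $n\ge2$, onto a projective symplectic variety, such that the sublattice $\pi^*H^2(Z,\ZZ)$ of $H^2(M,\ZZ)$ is isometric to $\Lambda$.
\item[(c)] For every $c\ge4$ and infinitely many $n$, there is such a morphism with $Z$ irreducible symplectic and satisfying (1) and (2) of Theorem \ref{main}.
\end{enumerate}
Every rational quadratic space of signature $(3,k)$ with $k\le18$ is of the form $\Lambda\otimes\QQ$ for such a lattice $\Lambda$.
\end{thm}

\noindent
{\scshape Remark 1.\quad}
For varieties with a crepant resolution of $K3^{[n]}$-type, neither $9$ nor $18$ can be increased, even up to similarity. See (2.6).

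\medskip\noindent
{\scshape Remark 2.\quad}
The closest earlier work is that of Bakker and Lehn \cite{BL1}, who describe the lattice and the deformations of a contraction of a symplectic manifold, and that of Bayer and Macr\`i \cite{BM1,BM2}, who describe the contractions of moduli spaces on K3 surfaces. Our proof rests on \cite{BM1,BM2} and on Nikulin's embedding theorems \cite{Ni}. What we add is a choice of Mukai vector and stability condition. It makes the contracted curves span a prescribed sublattice, and at the same time makes all singular strata small.

\begin{cor}\label{application}
For all integers $c\ge4$ and $m\ge1$, there is a projective irreducible symplectic variety $Z$ with $b_2(Z)=3$, satisfying (1) and (2) of Theorem \ref{main}, whose conjugates $Z^\tau$, $\tau\in\operatorname{Aut}(\CC)$, have at least $m$ different homotopy types.
\end{cor}

\noindent
{\scshape Remark 3.\quad}
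These results fall short of the main classification problem, which concerns smooth or $\QQ$-factorial terminal varieties. For recent progress in the smooth case see \cite{FWZ}. The varieties above are not $\QQ$-factorial, and they give no new smooth deformation type. In the $\QQ$-factorial case we prove only that every positive definite rational form of rank three occurs up to similarity.

\medskip
Section 2 contains the proofs of the two theorems. Section 3 contains the proof of the corollary and the $\QQ$-factorial example.

\section{Proof of Theorems \ref{main} and \ref{main2}}

\noindent
(2.1) We first determine the integral second cohomology of a contraction. With rational coefficients this goes back to Koll\'ar and Mori, compare \cite{BL1}.

\begin{lem}\label{descent}
Let $Z$ be a projective symplectic variety and $\pi:M\to Z$ a projective resolution. Then $\pi^*:H^2(Z,\ZZ)\to H^2(M,\ZZ)$ is injective. Its image consists of the classes which have degree zero on all curves contracted by $\pi$.
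\end{lem}

\begin{proof}
The singularities of $Z$ are canonical, hence rational. So the exponential sequence gives $R^1\pi_*\ZZ=0$ and $R^2\pi_*\ZZ\cong R^1\pi_*\mathcal O_M^*$. The Leray spectral sequence then gives an exact sequence
$$
0\to H^2(Z,\ZZ)\to H^2(M,\ZZ)\to H^0(Z,R^2\pi_*\ZZ).
$$
A class pulled back from $Z$ has degree zero on contracted curves. Conversely, let $\alpha$ have degree zero on these curves, and let $F=\pi^{-1}(z)$. The germ of $\alpha$ at $z$ is $\alpha|_F\in H^2(F,\ZZ)$. It is the first Chern class of a line bundle on the projective scheme $F$. This line bundle is numerically trivial, so $\alpha|_F$ is torsion. By Takayama's theorem \cite{Ta}, the fibres of a resolution of a log terminal singularity are simply connected. Hence $H^2(F,\ZZ)$ is torsion free and $\alpha|_F=0$.
\end{proof}

\noindent
(2.2) We recall what we need about moduli spaces. Let $S$ be a projective K3 surface. Let $H^*(S,\ZZ)\cong\Muk$ be its Mukai lattice and $\alg$ the algebraic part. Let $\operatorname{Stab}^\dagger(S)$ be Bridgeland's distinguished component of the space of stability conditions.

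\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1]{Br}. Suppose that $x,y\in\alg\otimes\RR$ span a positive definite plane which is orthogonal to no class of square $-2$ in $\alg$. Then, after replacing $x$ by $-x$ if necessary, $(x+iy,\,\cdot\,)$ is the central charge of some $\sigma\in\operatorname{Stab}^\dagger(S)$.

\item[(F2)] \cite[Theorems 2.15 and 3.6]{BM2}. Let $v\in\alg$ be primitive with $v^2=2n-2>0$, and let $\sigma_+\in\operatorname{Stab}^\dagger(S)$ be generic for $v$. The moduli space $M$ of $\sigma_+$-stable objects of class $v$ is a projective manifold of $K3^{[n]}$-type. The Mukai homomorphism $\theta:v^\perp\to H^2(M,\ZZ)$ is a Hodge isometry.

\item[(F3)] \cite{BM1}, \cite[Theorem 4.1]{BM2}. Let $\sigma$ lie in the closure of the chamber of $\sigma_+$ and have central charge $(\Omega,\,\cdot\,)$. The objects parametrized by $M$ are $\sigma$-semistable. Up to sign, the class $\theta\bigl(\operatorname{Im}(\Omega/(\Omega,v))\bigr)$ is nef. It has degree zero on a curve if and only if two general points of the curve correspond to objects which are S-equivalent for $\sigma$.

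\item[(F4)] \cite[Theorem 12.1]{BM2}. Cut the closed positive cone in $\operatorname{NS}(M)_\RR$ by the hyperplanes $\theta(v^\perp\cap a^\perp)$, where $a\in\alg\setminus\{0\}$ satisfies $a^2\ge-2$ and $0\le(a,v)\le v^2/2$. The nef cone of $M$ is one of the resulting chambers.

\item[(F5)] \cite[Section 7]{AHH}. If the central charge of $\sigma$ is rational, the stack of $\sigma$-semistable objects of class $v$ and fixed phase has a proper good moduli space. Its closed points are the S-equivalence classes.
\end{enumerate}

The class $a$ of a stable object satisfies $a^2\ge-2$, and the stable objects of class $a$ form a space of dimension $a^2+2$.

We shall also use the following finiteness principle. Let $L$ be a lattice of signature $(p,q)$, and let a positive definite $p$-plane $\Pi\subset L_\RR$ vary in a compact set. Then only finitely many $a\in L$ with $a^2\ge-2$ have an orthogonal projection to some $\Pi$ of norm below a given bound. Indeed $\Pi^\perp$ is negative definite, so these vectors lie in a bounded set. In particular the hyperplanes in (F4) are locally finite in the open positive cone.

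\medskip\noindent
(2.3) Until the end of (2.5), $\Lambda\subset\Muk$ is a primitive sublattice of signature $(3,k)$ with $k\le19$, and $c\ge4$ is an integer. Put
$$
N=\Lambda^\perp,\qquad C=c+3 .
$$
The lattice $N$ is even, has signature $(1,20-k)$, and has rank at least two. We take the Mukai vector far inside the positive cone of $N$.

\begin{lem}\label{vector}
There are primitive vectors $v\in N$ of arbitrarily large positive square with the following properties.
\begin{enumerate}
\item The vectors $a\in N$ with $a^2>0$ and $0<(a,v)\le v^2/2$ span $N_\QQ$.
\item Every nonzero $a\in N$ with $a^2\ge-2$ satisfies $|(a,v)|\ge C$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a component of the positive cone of $N_\RR$. The hyperplanes orthogonal to vectors of square $-2$ are locally finite in it. Choose a primitive $v_0\in N$ in this component which lies on none of them. Choose $u\in N$ so that $v_0,u$ are part of a basis of $N$. For a large integer $t$, put $v=tv_0+u$. This vector is primitive.

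Let $a_1,\dots,a_s\in N$ be a basis of $N_\QQ$ lying in the same component. The numbers $(a_i,v)$ are positive for large $t$ and grow linearly, while $v^2$ grows quadratically. This gives (1).

The lattice $v_0^\perp\cap N$ is even, negative definite and has no vector of square $-2$. So $(a,v_0)\ne0$ for all nonzero $a\in N$ with $a^2\ge-2$. By the finiteness principle, only finitely many such $a$ satisfy $|(a,x)|\le1$ for some $x$ in a small compact neighbourhood of $v_0$. After shrinking the neighbourhood, we therefore have $|(a,x)|\ge1/2$ for all $x$ in it and all nonzero $a\in N$ with $a^2\ge-2$. Since $v/t$ tends to $v_0$, we obtain $|(a,v)|\ge t/2$ for large $t$. This gives (2).
\end{proof}

\noindent
(2.4) Fix $v$ as in Lemma \ref{vector} and write $v^2=2n-2$. Choose a primitive positive definite sublattice $P\subset\Lambda$ of rank two. By \cite{SI} there is a K3 surface $S$ of Picard number $20$ whose transcendental lattice $T(S)$ is isometric to $P$. A primitive embedding of $P$ in $\Muk$ is unique up to isometry \cite[Theorem 1.14.4]{Ni}. So we may identify $\Muk$ with $H^*(S,\ZZ)$ in such a way that $P=T(S)$.

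Then $\alg=P^\perp$ has signature $(2,20)$ and contains $N$. The lattice $\Lambda_0=\Lambda\cap\alg$ has signature $(1,k)$, and
\begin{equation}\label{split}
\Lambda_\QQ=P_\QQ\oplus\Lambda_{0,\QQ},\qquad
\alg\otimes\QQ=\Lambda_{0,\QQ}\oplus N_\QQ .
\end{equation}

\begin{lem}\label{polarization}
There is $h\in\Lambda_0$ with $h^2>0$ such that every $a\in\alg$ with
$$
a^2\ge-2,\qquad |(a,v)|\le v^2,\qquad (a,h)=0
$$
belongs to $N$.
\end{lem}

\begin{proof}
Let $K$ be a closed ball of positive radius in the open positive cone of $\Lambda_{0,\RR}$. For $x\in K$, the vectors $x$ and $v$ span a positive definite plane. By the finiteness principle, only finitely many $a\in\alg$ satisfy $a^2\ge-2$, $|(a,v)|\le v^2$, and $(a,x)=0$ for some $x\in K$. If such an $a$ is not in $N$, then by (\ref{split}) it defines a nonzero linear form on $\Lambda_0$. Take a rational point of $K$ at which none of these forms vanishes, and let $h$ be an integral multiple of it.
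\end{proof}

A class of square $-2$ in $\alg$ orthogonal to $h$ and $v$ would lie in $N$ by Lemma \ref{polarization}, and this contradicts Lemma \ref{vector} (2). By (F1), after changing the sign of $h$ if necessary, there is $\sigma\in\operatorname{Stab}^\dagger(S)$ with central charge $(\Omega,\,\cdot\,)$, where
$$
\Omega=h+iv .
$$
Let $\sigma_+$ lie in a chamber for $v$ whose closure contains $\sigma$, and let $M$ be as in (F2). Since $(\Omega,v)=iv^2$, the class in (F3) is a nonzero multiple of $\theta(h)$. So one of the classes $\pm\theta(h)$ is nef. Call it $H$.

The class $H$ is big because $h^2>0$. By the base point free theorem it defines a birational morphism
$$
\pi:M\longrightarrow Z
$$
onto a normal projective variety, which contracts exactly the curves of $H$-degree zero. The variety $Z$ is symplectic and $\pi$ is crepant. Hence $\pi$ is an isomorphism over $Z_{\rm reg}$, and $Z_{\rm sing}$ is the image of the exceptional locus.

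\begin{lem}\label{lattice}
We have $\pi^*H^2(Z,\ZZ)=\theta(\Lambda)$.
\end{lem}

\begin{proof}
Consider the finitely many hyperplanes of (F4) which contain $H$. By Lemma \ref{polarization} they are exactly those for which $a\in N$. By Lemma \ref{vector} (1) and (\ref{split}), their intersection is $\theta(\Lambda_{0,\RR})$. Therefore, near $H$, the nef cone agrees with a polyhedral cone whose largest linear subspace is $\theta(\Lambda_{0,\RR})$. The dual of this polyhedral cone is the face
$$
F=\overline{NE}(M)\cap H^\perp .
$$
So $F$ spans the annihilator of $\theta(\Lambda_{0,\RR})$ in $N_1(M)_\RR$.

Write $H=A+E$ with $A$ an ample $\QQ$-divisor and $E$ an effective $\QQ$-divisor. For small $\varepsilon>0$ the pair $(M,\varepsilon E)$ is klt, and $K_M+\varepsilon E$ is negative on $F\setminus\{0\}$. By the cone theorem, $F$ is generated by classes of curves. These curves are contracted by $\pi$, and every contracted curve has its class in $F$.

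The classes in $\theta(P)$ are transcendental, so they have degree zero on all curves. It follows that, for $\alpha\in v^\perp$, the class $\theta(\alpha)$ has degree zero on all contracted curves if and only if $\alpha\in P_\QQ\oplus\Lambda_{0,\QQ}=\Lambda_\QQ$. Since $\Lambda$ is primitive, Lemma \ref{descent} finishes the proof.
\end{proof}

\noindent
(2.5) It remains to bound the singular locus. Here we use that the imaginary part of $\Omega$ is the Mukai vector itself.

\begin{lem}\label{codimension}
The singular locus of $Z$ has codimension greater than $c$. Moreover $Z_{\rm reg}$ is simply connected and $Z$ is irreducible symplectic.
\end{lem}

\begin{proof}
Let $\overline M$ be the good moduli space of (F5), and let $\varphi:M\to\overline M$ be the natural morphism. Let $\Sigma\subset\overline M$ be the locus of objects which are not $\sigma$-stable.

The exceptional locus of $\pi$ is covered by curves of $H$-degree zero. By (F3), the general points of such a curve are non-isomorphic S-equivalent objects, so they are not $\sigma$-stable. Stability is an open condition, so no point of the curve is $\sigma$-stable. Thus $\varphi$ maps the exceptional locus into $\Sigma$. Again by (F3), every curve contracted by $\varphi$ is contracted by $\pi$. Hence
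$$
\dim Z_{\rm sing}\le\dim\Sigma .
$$

Take a point of $\Sigma$. Let $a_1,\dots,a_m$ be the classes of its Jordan--H\"older factors, listed with repetition. Then $m\ge2$, $\sum a_j=v$ and $a_j^2\ge-2$. Each $(\Omega,a_j)$ is a positive real multiple of $(\Omega,v)=iv^2$. Writing $x_j=(a_j,v)$, we get
$$
(a_j,h)=0,\qquad x_j>0,\qquad \sum_j x_j=v^2 .
$$
By the finiteness principle there are only finitely many such decompositions of $v$. By Lemma \ref{polarization} each $a_j$ lies in $N$, and then $x_j\ge C$ by Lemma \ref{vector} (2). Since $m\ge2$, we also have $v^2-x_j\ge C$. Therefore
$$
x_j-\frac{x_j^2}{v^2}=\frac{x_j(v^2-x_j)}{v^2}
\ge\frac12\min\{x_j,\,v^2-x_j\}\ge\frac C2 .
$$
The lattice $N$ has only one positive direction, so $a_j^2\le x_j^2/v^2$.

The points of $\Sigma$ with a given decomposition are direct sums of stable objects of classes $a_j$. They form a set of dimension at most $\sum_j(a_j^2+2)$. Since $2n=v^2+2$, we find
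\begin{align*}
2n-\sum_j(a_j^2+2)
&\ge\sum_j\Bigl(x_j-\frac{x_j^2}{v^2}\Bigr)-2m+2\\
&\ge m\Bigl(\frac C2-2\Bigr)+2\ \ge\ C-2\ >\ c .
\end{align*}
This proves the first assertion.

A symplectic resolution is semismall \cite[Lemma 2.11]{Ka}. So the exceptional locus has codimension greater than $c/2\ge2$ in $M$. Its complement is isomorphic to $Z_{\rm reg}$, and it is simply connected because $M$ is. Thus $Z$ has no nontrivial connected finite cover which is \'etale in codimension one. The reflexive forms on $Z$ are the holomorphic forms on $M$, and these are generated by the symplectic form.
\end{proof}

\noindent
(2.6) {\scshape Proof of Theorem \ref{main2}.\quad}
Lemmas \ref{lattice} and \ref{codimension} show that (a) implies (c). Infinitely many $n$ occur because $v^2$ can be taken arbitrarily large. Clearly (c) implies (b).

Assume (b). By Lemma \ref{descent}, $\pi^*H^2(Z,\ZZ)$ is primitive in
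$$
H^2(M,\ZZ)\cong U^3\oplus E_8(-1)^2\oplus\langle2-2n\rangle .
$$
The latter lattice embeds primitively in $\Muk$. This gives (a).

Finally, let $V$ be a rational quadratic space of signature $(3,k)$ with $k\le18$. It embeds in $\Muk$ over $\RR$. It also embeds over every $\QQ_p$, because $24-\dim V\ge3$. By the Hasse--Minkowski theorem it embeds in $\Muk_\QQ$. The lattice $\Lambda=V\cap\Muk$ satisfies (a).
\qed

\medskip\noindent
{\scshape Proof of Theorem \ref{main}.\quad}
After multiplying the form by $2$, we may assume that $\Lambda$ is even. By \cite[Theorem 1.12.4]{Ni}, every even lattice of signature $(t_+,t_-)$ with $t_+\le4$, $t_-\le20$ and $t_++t_-\le12$ embeds primitively in $\Muk$. So Theorem \ref{main2} (c) applies. The Fujiki relations on $M$ and on $Z$ show that $q_Z$ is a positive multiple of the restriction of the Beauville--Bogomolov form of $M$.
\qed

\medskip
We now justify Remark 1. Any even lattice similar to $\langle1\rangle^3\oplus\langle-1\rangle^{10}$ has a discriminant group which needs $13$ generators. The discriminant group of a primitive sublattice of $\Muk$ of rank $13$ needs at most $24-13=11$ generators. So the bound $9$ is optimal.

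For the rational bound, consider the space
$$
V=\bigl(U^3\oplus E_8(-1)\oplus\langle-1\rangle^6\oplus\langle-3\rangle^2\bigr)\otimes\QQ
$$
of signature $(3,19)$. Suppose that a multiple of $V$ embeds in $\Muk_\QQ$. Its orthogonal complement is a plane of determinant $-1$ modulo squares, hence a hyperbolic plane. Since $\Muk\otimes\QQ_3$ is split, $V\otimes\QQ_3$ must be split. But its anisotropic kernel is $\langle-1,-1,-3,-3\rangle$. So the bound $18$ is optimal.

\section{Conjugate varieties}

\noindent
(3.1) The proof of Corollary \ref{application} has three steps.
\begin{description}
\item[Step 1] To a K3 surface $S$ of Picard number $20$ we attach a variety $Z$ with lattice $T(S)\oplus\langle2\rangle$.
\item[Step 2] The lattice of $Z^\tau$ is $T(S^\tau)\oplus\langle2\rangle$.
\item[Step 3] For suitable $S$, these lattices distinguish $m$ homotopy types.
\end{description}
The use of such K3 surfaces to produce conjugate varieties with different topology is due to Shimada \cite{Sh}.

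\medskip\noindent
(3.2) {\scshape Step 1.\quad}
Let $h=(1,0,-1)\in H^*(S,\ZZ)$, so that $h^2=2$. The Mukai lattice is the orthogonal sum of $H^2$ and $H^0\oplus H^4$. Hence
$$
\Lambda=T(S)\oplus\ZZ h\qquad\text{and}\qquad N=\operatorname{NS}(S)\oplus\ZZ(1,0,1)
$$
are orthogonal complements of each other. Take $P=T(S)$. Then $\Lambda_0=\ZZ h$, and $h$ satisfies Lemma \ref{polarization} for any $v$. Section 2 now gives a variety $Z$ which satisfies (1) and (2) of Theorem \ref{main} and has $H^2(Z,\ZZ)\cong T(S)\oplus\langle2\rangle$.

\medskip\noindent
(3.3) {\scshape Step 2.\quad}
Conjugation by $\tau$ gives an equivalence of triangulated categories $D^b(S)\to D^b(S^\tau)$. It induces an isometry of the algebraic Mukai lattices which fixes $h$. Bridgeland's geometric stability conditions are defined by slope stability and by classes in $\operatorname{NS}(S)_\RR$, so the equivalence carries $\operatorname{Stab}^\dagger(S)$ to $\operatorname{Stab}^\dagger(S^\tau)$.

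Thus $M^\tau$ is the moduli space on $S^\tau$ for the transported data $v$ and $\sigma_+$, and $H^\tau$ is again the determinant class $\pm\theta(h)$. The conditions in Lemmas \ref{vector} and \ref{polarization} involve only the algebraic Mukai lattice. So $Z^\tau$ is the variety which Step 1 attaches to $S^\tau$. By Lemma \ref{lattice},
$$
H^2(Z^\tau,\ZZ)\cong T(S^\tau)\oplus\langle2\rangle .
$$

\medskip\noindent
(3.4) {\scshape Step 3.\quad}
On each $Z^\tau$ the Fujiki relation reads $\alpha^{2n}=(2n-1)!!\,(\alpha,\alpha)^n$, and the form is positive definite. So a homotopy equivalence between two conjugates induces an isometry of their lattices. A positive definite lattice is uniquely an orthogonal sum of indecomposable sublattices, by Eichler's theorem. Hence the homotopy type of $Z^\tau$ determines $T(S^\tau)$ up to isometry.

By Shimada \cite{Sh} and Sch\"utt \cite{Sc}, the lattices $T(S^\tau)$ run through the whole genus of $T(S)$. Choose $S$ so that $T(S)$ has prime determinant $p\equiv3\pmod4$. The positive definite binary forms of discriminant $-p$ make up a single genus. The number of isometry classes in it is at least half the class number of $\QQ(\sqrt{-p})$, and this tends to infinity with $p$.
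\qed

\medskip\noindent
(3.5) In rank three, every positive definite rational form occurs up to similarity on a $\QQ$-factorial variety as well.

\medskip\noindent
{\scshape Example.\quad}
A positive definite rational form of rank three is similar to the reduced norm on the space $D_0$ of pure quaternions in a definite quaternion algebra $D$ over $\QQ$. By a theorem of Benard and Fields \cite{Ben,Fi}, there is a finite group $G_0$ with a simple rational representation $V_0$ such that $\operatorname{End}_{G_0}(V_0)\cong D$. We may assume that $V_0$ is faithful.

For a large prime $p$, let $W$ be the permutation representation of $\operatorname{PSL}_2(\mathbb F_p)$ on $\mathbb P^1(\mathbb F_p)$ modulo constants. It is rational, absolutely irreducible and of dimension $p$. Put
$$
G=G_0\times\operatorname{PSL}_2(\mathbb F_p),\qquad V=V_0\otimes W .
$$
Then $\operatorname{End}_G(V)=D$. Write $\dim_\QQ V=4n$.

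Choose a $G$-invariant lattice $L\subset V$ and a $G$-invariant rational inner product. The adjoint involution on $D$ is positive, so it is quaternionic conjugation. Hence the invariant alternating forms on $V$ are the forms $\omega_x(u,w)=\langle xu,w\rangle$ with $x\in D_0$.

Fix $x_0\in D_0\setminus\{0\}$. Complete $I=x_0/\sqrt{\operatorname{Nrd}(x_0)}$ to a standard basis $I,J,K$ of $D_0\otimes\RR$. With the complex structure $I$, the torus $A=V_\RR/L$ is an abelian variety, polarized by a multiple of $\omega_{x_0}$. The group $G$ preserves the holomorphic symplectic form $\omega_J+i\omega_K$. So $Z=A/G$ is a $\QQ$-factorial projective symplectic variety with
$$
h^1(\mathcal O_Z)=0,\qquad h^2(\mathcal O_Z)=1,\qquad H^2(Z,\QQ)\cong D_0 .
$$
The determinant of $x$ on $V$ is $\operatorname{Nrd}(x)^{2n}$, so $\omega_x^{2n}$ is a constant multiple of $\operatorname{Nrd}(x)^n$. Hence $q_Z$ is similar to the given form.

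An element $s\ne1$ of $\operatorname{PSL}_2(\mathbb F_p)$ fixes at most two points of $\mathbb P^1(\mathbb F_p)$. So each of its eigenvalues on $W$ has multiplicity at most $(p+3)/2$. It follows that the fixed space of every nontrivial element of $G$ has codimension at least $(p-3)/2$ in $V$. For large $p$, the variety $Z$ is therefore smooth in any prescribed codimension. In particular it satisfies all the hypotheses of \cite[Theorem 1.2]{Ma}.

\end{document}
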